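\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{note}{Remark}
\newcommand{\Fq}{\mathbb{F}_q}

\begin{document}

\title{Layered Regenerating Codes Through Ordinary Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sasidharan and Kumar on layered exact-repair regenerating codes. Earlier proofs first build a canonical code with $k=d$, then compute its rank accumulation and reach $k<d$ by precoding with a linearized polynomial. Here one construction covers all $k\le d$, and data collection follows by counting the roots of ordinary polynomials. The repair load is balanced by an exchange between two helpers, which replaces the cyclic patterns and the arithmetic of repetition factors. We recover the original parameters, help-by-transfer repair, the gain over space-sharing and the interior point on the cut-set tradeoff. The proof also gives the least possible repetition factor, and an exponentially smaller field when $k<d$.
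\end{abstract}

\section{Introduction}

\subsection{Regenerating Codes}

An $(n,k,d)$ exact-repair regenerating code~\cite{Dim}, where $1\le k\le d<n$, stores a file of $K$ symbols of $\Fq$ on the nodes $[n]=\{1,\dots,n\}$, with $\alpha$ symbols on each node. It has two properties.
\begin{itemize}
\item \emph{Data collection:} the contents of any $k$ nodes determine the file.
\item \emph{Repair:} the contents of any node can be rebuilt from any $d$ other nodes, called helpers, each of which sends at most $\beta$ symbols.
\end{itemize}
The code is \emph{help-by-transfer} if the helpers send only symbols that they store. Its rate is $K/(n\alpha)$.

\subsection{The Storage-Repair-Bandwidth Tradeoff}

The cut-set bound of~\cite{Dim} is
\begin{equation}\label{eq:cut}
K\le\sum_{i=0}^{k-1}\min\{\alpha,(d-i)\beta\}.
\end{equation}
When $k=d$, the boundary of this region in the $(\alpha/K,\beta/K)$-plane has corners at $\alpha/\beta=1,2,\dots,k$. The first is the minimum-storage (MSR) point $(\frac1k,\frac1k)$, and the last is the minimum-bandwidth (MBR) point $(\frac2{k+1},\frac2{k(k+1)})$. Space-sharing between these two gives the segment
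\begin{equation}\label{eq:share}
k(\alpha+\beta)=2K,\qquad 1\le\alpha/\beta\le k.
\end{equation}

\subsection{Existing Constructions and Proofs}

Layered codes are due to Sasidharan and Kumar~\cite{SK} and, independently, to Tian, Aggarwal and Vaishampayan~\cite{TAV}. They place short MDS codewords, called threads in~\cite{SK}, on subsets of the nodes. In~\cite{SK} the subsets are grouped into cyclic orbits, counted by M\"obius inversion, and each subset is repeated $V$ times so that the helpers can share a repair equally.

The simplest proof of the full result that we know is in the joint paper of the two groups~\cite{TSAVK}; see also the survey~\cite{Survey}. It indexes the threads directly by subsets. Two steps still take work.
\begin{enumerate}
\item \emph{Data collection for $k<d$.} One builds the code for $k=d$ and finds the rank of its generator matrix on any $k$ nodes. One then passes to a large extension field and precodes with a linearized polynomial. This polynomial commutes with the inner encoder, so the rank becomes a number of linearly independent evaluation points, from which it can be interpolated. The alternative in~\cite{TAV} is a non-explicit outer code obtained from the Schwartz--Zippel lemma.
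\item \emph{Equal download from the helpers.} A short cyclic argument handles $V=d$. Smaller factors, which are needed in general to match~\cite{SK}, come from a formula in nested gcd's and lcm's that is proved in an appendix~\cite[Prop.~1]{TSAVK}. Averaging over all permutations of the nodes, as in~\cite{Ern,GEC}, also equalizes the download, but takes $n!$ copies of the short code.
\end{enumerate}

Later constructions~\cite{SSK,DL,EM} improve the tradeoff in other ways. Those of~\cite{SSK,DL} add further layers and take $d=n-1$, while those of~\cite{EM} let the helpers compute. For $k=d=n-1$, Tian~\cite{Tian} has recently shown that layered codes and space-sharing among them give the entire exact-repair tradeoff.

\subsection{Results}

The following statement gathers the results of~\cite[Sections II--V]{SK}, with weaker hypotheses on the field and on $V$.

\begin{thm}\label{thm:main}
Let $1\le k\le d<n$, $1\le w\le d$ and $V\ge1$ be integers, and put
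\[
\gamma=n-d,\qquad r=w+\gamma,\qquad L=\binom nr .
\]
Let $q\ge r$ be a prime power, and if $k<d$ assume also that $q\ge L$. There is an explicit, linear, help-by-transfer $(n,k,d)$ exact-repair code over $\Fq$ with
\begin{equation}\label{eq:par}
\alpha=V\binom{n-1}{r-1},\qquad
\beta=\Big\lceil\frac{w\alpha}{d}\Big\rceil,\qquad
K=V\sum_{p=1}^{r}\min\{w,p\}\binom kp\binom{n-k}{r-p}.
\end{equation}
If $k=d$ and $d\mid w\alpha$, the code has rate $w/r$, and the following hold.
\begin{enumerate}[(i)]
\item For $\gamma<w<k$ it lies between the MSR and MBR points and is strictly better than space-sharing. Such a $w$ exists whenever $n<2k-1$.
\item For $k=n-1\ge3$ and $w=k-1$ it attains~\eqref{eq:cut}, at a point strictly between the MSR point and the next corner.
\end{enumerate}
\end{thm}

The parameters in~\cite{SK} are the case
\begin{equation}\label{eq:V}
V=\gcd(n,r)\cdot\frac{\operatorname{lcm}(w,w+1,\dots,r-1)}{w},
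\end{equation}
for which $w\alpha/d$ is an integer (Remark~\ref{rem:SK}). The field there has more than $r$ elements, and at least $2^{wVL}$ elements when $k<d$. Every such field is allowed in Theorem~\ref{thm:main}.

The main simplification is to protect each coefficient of the threads separately. A thread is a polynomial of degree less than $w$. Once its coefficients of degree $t$ and above are known, any $t$ of its symbols give the coefficient of $x^{t-1}$. We therefore encode the coefficients of $x^{t-1}$ across the threads, with a code whose dimension is the number of threads that a data collector sees in at least $t$ places. Step~1 then reduces to the root count in Lemma~\ref{lem:collect}. It needs no extension field, linearized polynomial or rank computation, and no earlier treatment of $k=d$. Step~2 is settled for all $V$ at once by the exchange in Lemma~\ref{lem:repair}.

The placement of threads on subsets is that of~\cite{SK,TAV,TSAVK}, and for $k=d$ our code is the canonical code of~\cite{SK}. Using one outer code per coefficient is the generalized concatenation of Blokh and Zyablov~\cite{BZ}, which Blaum and Hetzler~\cite{BH} apply to erasures in storage arrays. Within layered codes, the closest precedents are the explicit $(n,n-2,n-1)$ code with one global parity in~\cite{TAV} and the work of Duursma and Li~\cite{DL}. The latter use codes indexed by subsets to decode layers in order of their overlap with the data collector. The exchange argument is of a kind familiar from equitable colorings and degree sequences. Our contribution is to derive Theorem~\ref{thm:main} from these ideas.

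Section~\ref{sec:code} constructs the code and proves~\eqref{eq:par}. Section~\ref{sec:opt} proves (i) and (ii). Section~\ref{sec:small}, which the proof does not use, lowers the field size to $q\ge n$. We do not treat the separate application to codes with locality sketched in~\cite[Section VI]{SK}.

\section{Construction of the $(n,k\le d,d)$-Layered Code}\label{sec:code}

\subsection{Construction of the Code}

Call the $L$ subsets of $[n]$ of size $r$ \emph{blocks}. A set of $d$ nodes omits only $\gamma$ nodes, so
\begin{equation}\label{eq:meet}
|B\cap H|\ge w\qquad\text{for every block $B$ and every set $H$ of $d$ nodes.}
\end{equation}
For a set $S$ of $k$ nodes and $1\le t\le w$, let
\[
N_t=\#\{\text{blocks }B:\ |B\cap S|\ge t\}.
\]
By symmetry, $N_t$ does not depend on $S$.

Let $\mathcal C_t$ be an $[L,N_t]$ MDS code over $\Fq$, with coordinates indexed by the blocks. Thus a codeword of $\mathcal C_t$ with $N_t$ zero coordinates is zero. If $k<d$, take the Reed--Solomon code that evaluates the polynomials of degree less than $N_t$ at $L$ distinct points (the zero code if $N_t=0$). If $k=d$, then $N_t=L$ by~\eqref{eq:meet}, and we take $\mathcal C_t=\Fq^L$.

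Fix distinct $x_1,\dots,x_r\in\Fq$. A message of $N_1+\dots+N_w$ symbols is stored in three steps.
\begin{enumerate}[(a)]
\item Cut it into pieces of lengths $N_1,\dots,N_w$, and encode the $t$th piece as a codeword $c_t\in\mathcal C_t$.
\item For each block $B$, form the polynomial
\[
f_B(x)=c_1(B)+c_2(B)\,x+\dots+c_w(B)\,x^{w-1}.
\]
\item For $1\le j\le r$, store $f_B(x_j)$ on the $j$th smallest node of $B$.
\end{enumerate}
The $r$ symbols in (c) form a \emph{thread} on $B$. Any $w$ of them determine $f_B$, and hence the whole thread. The file consists of $V$ messages, each stored separately in this way. Every block therefore carries $V$ threads, one for each message.

\subsection{Parameters of the Code}

\subsubsection{Parameters $\alpha,K$}

A node lies in $\binom{n-1}{r-1}$ blocks, which gives $\alpha$. A block $B$ is counted in exactly $\min\{w,|B\cap S|\}$ of the numbers $N_1,\dots,N_w$, so
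\[
K=V\sum_{t=1}^wN_t=V\sum_B\min\{w,|B\cap S|\}.
\]
This is the value in~\eqref{eq:par}, since $\binom kp\binom{n-k}{r-p}$ blocks meet $S$ in exactly $p$ nodes.

\subsubsection{Parameter $k$}

\begin{lem}\label{lem:collect}
The contents of any set $S$ of $k$ nodes determine the file.
\end{lem}

\begin{IEEEproof}
By linearity, it is enough to rule out a nonzero message that stores only zeros on $S$. Given one, let $t$ be the largest index with $c_t\ne0$, so that every $f_B$ has degree less than $t$. If $|B\cap S|\ge t$, then $f_B$ has $t$ distinct roots, so $f_B=0$ and $c_t(B)=0$. Thus $c_t$ has $N_t$ zero coordinates, and $c_t=0$, a contradiction.
\end{IEEEproof}

\subsubsection{Parameters $d,\beta$}

\begin{lem}\label{lem:repair}
A failed node can be repaired from any set $H$ of $d$ other nodes, each transferring at most $\lceil w\alpha/d\rceil$ stored symbols.
\end{lem}

\begin{IEEEproof}
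Consider the $\alpha$ threads through the failed node. For each such thread $T$, choose a set $R(T)$ of $w$ helpers in its block, as~\eqref{eq:meet} allows. Their symbols of $T$ determine the lost one. Helper $h$ then sends $\ell(h)=\#\{T:h\in R(T)\}$ symbols. These loads sum to $w\alpha$, so it suffices to make them differ by at most one.

Suppose that $\ell(a)\ge\ell(b)+2$. Interchanging $a$ and $b$ in every block gives a permutation $T\mapsto T'$ of the $\alpha$ threads, where $T$ and $T'$ belong to the same message. As $\ell(a)>\ell(b)$, some $T$ has $a\in R(T)$ and $b\notin R(T')$. Let $B$ be its block, and let $R^*=(R(T)\setminus\{a\})\cup\{b\}$.
\begin{itemize}
\item If $b\in B$, then $T'=T$, so $b\notin R(T)$. Repair $T$ from $R^*$ instead.
\item If $b\notin B$, then $T'$ lies on $(B\setminus\{a\})\cup\{b\}$, so $R(T')\subseteq B$. Repair $T$ from $R(T')$ and $T'$ from $R^*$ instead.
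\end{itemize}
In both cases one unit of load moves from $a$ to $b$, and the other loads are unchanged. This lowers the nonnegative integer $\sum_h\ell(h)^2$, so after finitely many exchanges no such pair $a,b$ remains.
\end{IEEEproof}

This proves the first assertion of Theorem~\ref{thm:main}.

\subsection{Some Remarks on the Construction}

\begin{note}\label{rem:SK}
Vandermonde's identity and the relation $\frac1d\binom dm=\frac1m\binom{d-1}{m-1}$ give
\[
\frac{w\alpha}{d}
=\frac{wV}{d}\sum_{p=1}^{\gamma}\binom{\gamma-1}{p-1}\binom{d}{r-p}
=\sum_{p=1}^{\gamma}\binom{\gamma-1}{p-1}\binom{d-1}{r-p-1}\frac{wV}{r-p}.
\]
The last sum is the expression for $\beta$ in~\cite{SK}. For the factor~\eqref{eq:V} every term is an integer, because $w\le r-p\le r-1$. Hence~\eqref{eq:par} gives exactly the $\alpha$, $\beta$ and $K$ of~\cite{SK}, and the performance comparisons made there for $k<d$ carry over unchanged.
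\end{note}

\begin{note}
A download of exactly $w\alpha/d$ symbols from each helper requires $d\mid w\alpha$. Lemma~\ref{lem:repair} shows that this is also sufficient. The least repetition factor with that download is therefore
\[
V=\frac{d}{\gcd\big(d,\;w\binom{n-1}{r-1}\big)}.
\]
For $(n,k,d)=(12,10,10)$ and $w=3$ this is $V=1$, with $\alpha=330$ and $\beta=99$. The factors given by~\cite{SK} and by~\cite[Prop.~1]{TSAVK} are $4$ and $2$.
\end{note}

\begin{note}
Both proofs are constructive. The data collector finds $c_w,\dots,c_1$ in that order. At stage $t$ it subtracts the known terms, interpolates on the $N_t$ blocks with $|B\cap S|\ge t$, and fills in the erasures of $c_t$. Balanced repair sets are reached after at most $d\alpha^2$ exchanges, and they do not depend on the file. If up to $\gamma$ nodes fail together, Lemma~\ref{lem:repair} repairs each of them from the same $d$ survivors.
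\end{note}

\begin{note}
For $k<d$, a message is simply a polynomial in two variables. Take $(n,k,d)=(7,5,6)$, $w=2$ and $V=1$. The blocks are the $35$ triples of nodes, with $N_1=35$ and $N_2=30$. Label them by distinct elements $y_B\in\mathbb F_{37}$. The file is
\[
F(x,y)=g_1(y)+x\,g_2(y),\qquad \deg g_1<35,\quad \deg g_2<30,
\]
and the $j$th node of $B$ stores $F(x_j,y_B)$. This gives $(\alpha,\beta,K)=(15,5,65)$. The construction of~\cite{SK} reaches the same parameters over a field with at least $2^{70}$ elements.
\end{note}

\section{On the Optimality of the Code When $k=d$}\label{sec:opt}

The calculations in this section are essentially those of~\cite{SK,TSAVK}. Let $k=d$ and $d\mid w\alpha$. Every $N_t$ equals $L$, so $K=wVL$, while $n\alpha=rVL$. Therefore
\begin{equation}\label{eq:can}
K=\frac wr\,n\alpha,\qquad k\beta=w\alpha .
\end{equation}
In particular the rate is $w/r$.

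\begin{lem}
If $\gamma<w<k$, the code lies between the MSR and MBR points and is strictly better than space-sharing.
\end{lem}

\begin{IEEEproof}
We have $1<\alpha/\beta=k/w<k$, so the ray from the origin through $(\alpha/K,\beta/K)$ crosses the segment~\eqref{eq:share} between its ends. By~\eqref{eq:can}, with $n=k+\gamma$ and $r=w+\gamma$,
\[
2K-k(\alpha+\beta)=\frac\alpha r\big(2nw-r(k+w)\big)=\frac\alpha r\,(k-w)(w-\gamma)>0 .
\]
Both coordinates of the code are thus smaller than those of the crossing point.
\end{IEEEproof}

\begin{cor}
If $k<n<2k-1$, some $(n,k,k)$ layered code is strictly better than space-sharing.
\end{cor}

\begin{IEEEproof}
Here $\gamma=n-k<k-1$, so we may take $w=k-1$.
\end{IEEEproof}

\begin{lem}
If $k=d=n-1\ge3$ and $w=k-1$, the code attains~\eqref{eq:cut} strictly between the MSR point and the next corner.
\end{lem}

\begin{IEEEproof}
Now $r=k$, so $\alpha=Vk$, $\beta=V(k-1)$ and $K=V(k^2-1)$. The ratio $\alpha/\beta=2-\frac{k-2}{k-1}$ lies strictly between $1$ and $2$. The right side of~\eqref{eq:cut} is therefore $(k-1)\alpha+\beta=V(k^2-1)=K$.
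\end{IEEEproof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Layered Codes over Smaller Fields}\label{sec:small}

Our proof uses only two facts about $\mathcal C_t$: its dimension is $N_t$, and for every set $S$ of $k$ nodes, the blocks with $|B\cap S|\ge t$ form an information set. Codes with these properties are the Johnson graph codes of Duursma and Li, who prove the following~\cite[Section 4]{DL}. Let $U$ be an $[n,k]$ MDS code and let $t\le\min\{k,r\}$. For an $r\times n$ matrix $M$, let $M_B$ be its submatrix on the columns in $B$. Then the span of the vectors $(\det M_B)_B$, over all $M$ with at least $t$ rows in $U$, has both properties.

\begin{cor}
The conclusions of Theorem~\ref{thm:main} hold over every field $\Fq$ with $q\ge n$.
\end{cor}

\begin{IEEEproof}
Let $U$ be an $[n,k]$ Reed--Solomon code. Take $\mathcal C_t$ to be the span above for $t\le k$, and the zero code for $t>k$, where $N_t=0$. The points $x_1,\dots,x_r$ exist because $r\le n$. The rest of the proof is unchanged.
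\end{IEEEproof}

\end{document}
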